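\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\GK}{\mathcal{GK}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\title[Generalized K\"ahler structures generated by torus actions]{Generalized K\"ahler structures generated by torus actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

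\begin{abstract}
A toric generalized K\"ahler structure of symplectic type consists of a toric K\"ahler structure and two constant anti-symmetric matrices $C,F$. We show that this description holds for every Hamiltonian torus action on a compact symplectic manifold, provided the action generates the holomorphic Poisson tensor. We then prove a Yau--Tian--Donaldson correspondence for these structures. An extremal generalized K\"ahler structure with such a Poisson tensor, \emph{of any size}, forces the existence of an extremal K\"ahler metric in the same class. Conversely, an extremal K\"ahler metric yields extremal generalized K\"ahler structures for all $C$ and all small $F$. The same is true for constant scalar curvature. On Fano manifolds with the anticanonical class, this proves the semiclassical Yau--Tian--Donaldson conjecture of Apostolov, Pym and Streets for all Poisson structures generated by a torus.
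\end{abstract}
\maketitle

\section{Introduction}
Generalized K\"ahler (GK) geometry goes back to the biHermitian geometry of Gates, Hull and Ro\v{c}ek \cite{GHR}, and Gualtieri \cite{Gu} gave it its present form. This article concerns GK structures of symplectic type. Such a structure is a symplectic form $\Omega$ together with a tamed complex structure whose symplectic adjoint is also integrable. It carries a holomorphic Poisson tensor $\beta$ \cite{Hi}, which vanishes exactly in the K\"ahler case, and a scalar curvature $\kappa$ \cite{Bou,Go1}. The basic problem is Calabi's: given the complex manifold, the tensor $\beta$ and the class $[\Omega]$, decide whether $\kappa$ can be made constant or, more generally, extremal.

The problem is best understood on toric manifolds. Building on Abreu--Guillemin theory and on work of Boulanger \cite{Bou}, Wang \cite{Wa} showed that a toric GK structure of symplectic type is determined by a canonical toric K\"ahler structure and two constant anti-symmetric matrices $C,F$. Apostolov, Streets and Ustinovskiy \cite[Thm.~1.8]{ASU} used this to prove that an extremal structure can exist only if the moment polytope is uniformly relatively K-stable, and that the converse holds for small $\beta$. See \cite{HS} for recent developments. These arguments take place on the polytope, where geodesics are line segments.

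For general manifolds, Apostolov, Pym and Streets \cite{APS} introduced Poisson K-polystability. Their \emph{semiclassical Yau--Tian--Donaldson conjecture} says that it is equivalent to the existence of GK structures with constant $\kappa$ for all small multiples of $\beta$. They proved the existence part on K\"ahler--Einstein Fano manifolds and the whole conjecture for $\mathbb{C}P^2$. Earlier existence results are due to Goto \cite{Go1,Go2}. All these results start from a K\"ahler metric of constant scalar curvature and deform it. The opposite direction cannot be treated by perturbation, since the given GK structure need not be close to any good K\"ahler metric. To our knowledge, the only obstructions in the literature outside the toric case are those of Futaki and Matsushima type \cite{ASU,Go2}, which see only holomorphic vector fields.

Here we treat both directions for Poisson tensors \emph{generated by a torus}. These are the tensors
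\[\beta=\sum_{j<l}(F+2\ii\,C)_{jl}\,X_j^h\wedge X_l^h,\]
where the $X_j^h$ are the holomorphic generators of a Hamiltonian torus action. The torus may have any dimension, and the manifold need not be Fano or projective. Our main result (Thm.~\ref{main}) is the following.

\emph{If a K\"ahler class contains an extremal GK structure whose Poisson tensor is generated by a torus, however large that tensor is, then it contains an extremal K\"ahler metric. Conversely, if it contains an extremal K\"ahler metric, then it contains extremal GK structures for every $C$ and every small $F$.}

The same holds for constant scalar curvature. On a polarized manifold, existence is therefore equivalent to an algebraic stability condition (Cor.~\ref{alg}). On a Fano manifold we obtain the conjecture of \cite{APS} for these tensors, with no K\"ahler--Einstein assumption (Cor.~\ref{fano}).

The proof rests on the fact that Wang's canonical K\"ahler structure does not need the action to be toric. In terms of it, the Mabuchi energy of the GK structure is the K\"ahler one plus
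\[-\int_M\log\det\Big(1+\tfrac{\ii}{2}FH\Big),\qquad H_{jl}=g(X_j,X_l).\]
This term is nonnegative, so at first sight it could create critical points in an unstable class. We show that it cannot. It is convex along K\"ahler geodesics, and it can be made bounded, at bounded cost, by shrinking the orbits of the torus. So it has no effect on the growth of the energy at infinity.

Two limitations should be stated. We prove nothing about Poisson tensors that are not generated by a torus, so the conjecture of \cite{APS} is not settled in general. We also make no existence claim for large $F$.

The article is organized as follows. \S\ref{back} recalls the background. \S\ref{can} constructs the canonical K\"ahler structure and \S\ref{scal} computes the scalar curvature. \S\ref{conv} proves convexity. \S\ref{nec} shows that an extremal GK structure makes the energy coercive. \S\ref{cons} contains the converse construction and the main theorem, and \S\ref{ex} an example. The appendix lists the results from K\"ahler geometry that we quote.

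\section{GK structures of symplectic type}\label{back}
Let $(M,\Omega)$ be a compact connected symplectic manifold of dimension $2n$, and put $d\nu=\Omega^n/\int_M\Omega^n$. For a complex 1-form $\xi$ define $\xi^\sharp$ by $\iota_{\xi^\sharp}\Omega=-\xi$, and write $X_f=(df)^\sharp$. Set
\[\Pi(\xi,\eta)=\eta(\xi^\sharp),\qquad h(\xi,\eta)=\ii\,\Pi(\xi,\bar\eta).\]
Then $\Pi$ is skew and $h$ is Hermitian of signature $(n,n)$.

We describe an almost complex structure $J$ by its bundle $\Lambda$ of $(1,0)$-forms. If $\xi=a-\ii J^*a$ with $a$ real, then $h(\xi,\xi)=2\Omega(a^\sharp,Ja^\sharp)$. Also $h(\bar\xi,\bar\xi)=-h(\xi,\xi)$. Hence the almost complex structures tamed by $\Omega$ are exactly the rank $n$ subbundles on which $h$ is positive-definite. Such a structure is compatible with $\Omega$ if and only if $\Pi|_\Lambda=0$. In that case $X_f=J\nabla f$, and for an $h$-orthonormal frame $\xi_i$ of $\Lambda$,
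\begin{equation}\label{metric}g=\Omega(\cdot,J\cdot)=\sum_i(\xi_i\otimes\bar\xi_i+\bar\xi_i\otimes\xi_i).\end{equation}

\begin{definition}
A GK structure of symplectic type on $(M,\Omega)$ is a tamed complex structure $J_+$ such that $J_-=-\Omega^{-1}J_+^*\Omega$ is integrable as well.
\end{definition}
See \cite{EFG} for the equivalence with Gualtieri's definition. The structure $J_-$ is again tamed, and
\begin{equation}\label{adj}\Pi(J_-^*\xi,\eta)=-\Pi(\xi,J_+^*\eta).\end{equation}
Thus $\Lambda_-$ is the $\Pi$-orthogonal complement of $\Lambda_+$. Hitchin's real Poisson tensor is a constant multiple of $(J_+-J_-)\Omega^{-1}$. So the $J_+$-holomorphic Poisson tensor is a fixed nonzero multiple of
\[\beta:=\Pi|_{\Lambda_+}.\]
The multiple plays no role below, and we call $\beta$ \emph{the Poisson tensor}.

A first order variation of a tamed $\Lambda$ is a bundle map $a:\Lambda\to\Lambda^\perp$, where $\Lambda^\perp$ is the $h$-orthogonal complement. These maps carry the positive Hermitian product $\langle a,b\rangle=-\sum_ih(a\xi_i,b\xi_i)$. Let $a_f$ be the variation obtained by pulling $\Lambda$ back along the flow of $X_f$.

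\begin{theorem}[\cite{Go1}, {\cite[Thm.~1.1]{ASU}}]
The scalar curvature $\kappa$ of a GK structure of symplectic type equals the Riemannian scalar curvature $S$ in the K\"ahler case. There is a constant $c_0$ such that, along every smooth path of such structures on $(M,\Omega)$ and for every function $f$,
\begin{equation}\label{mom}\frac{d}{dt}\int_Mf\kappa\,d\nu=c_0\int_M\im\langle a_f,\dot\Lambda_+\rangle\,d\nu.\end{equation}
\end{theorem}
Goto writes the integrand on the right as $\tr(\mathbb{J}_1\dot{\mathbb{J}}_1\dot{\mathbb{J}}_1')$, where $\mathbb{J}_1$ is the generalized complex structure other than $\mathbb{J}_\Omega$. The two expressions are proportional. Indeed, the orthogonal maps commuting with $\mathbb{J}_\Omega$ form the group $U(h)\cong U(n,n)$, the choice of $\mathbb{J}_1$ is the choice of $\Lambda_+$, and $U(n,n)/(U(n)\times U(n))$ has only one invariant 2-form up to scale. Following \cite{ASU}, we call $J_+$ \emph{extremal} if $X_\kappa$ preserves $J_+$.

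We can read off $c_0$ from the K\"ahler case. Let $I$ be a compatible complex structure and $d^cf=-df\circ I$. Vary $\Omega$ by $dd^cf$, keeping $I$ fixed. Pulling back along $IX_f=-\nabla f$, as in Moser's lemma, gives an equivalent variation with $\Omega$ fixed. We call it the \emph{variation in the direction $f$}. For a local holomorphic function $w$ we have $a_f(dw)=\bar\partial(X_fw)$ and $(IX_f)w=\ii X_fw$. So this variation is
\begin{equation}\label{var}\dot\Lambda=\ii\,a_f,\qquad \dot g=\cD f:=\nabla^2f(I\cdot,I\cdot)-\nabla^2f.\end{equation}
Differentiating (\ref{metric}) gives $|\cD f|^2=8|a_f|^2$. The tensor $\cD f$ is $I$-anti-invariant, hence orthogonal to $g$ and to the Ricci tensor. The usual formula for the variation of $S$ therefore gives, for every function $f'$,
\begin{equation}\label{varS}\frac{d}{dt}\int_Mf'S\,d\nu=\int_M\langle\nabla^2f',\cD f\rangle\,d\nu.\end{equation}
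For $f'=f$ the right side is $-\frac12\int|\cD f|^2d\nu=-4\int|a_f|^2d\nu$. Hence $c_0=4$.

\section{The canonical K\"ahler structure}\label{can}
\subsection{Shearing along a torus action}
Let an $m$-dimensional torus $\T$ act on $(M,\Omega)$ with moment map $\mu=(\mu_1,\dots,\mu_m)$ and generators $X_j=X_{\mu_j}$. For a 1-form $\xi$ let $\xi_X$ be the column with entries $\xi(X_j)$. For a constant complex $m\times m$ matrix $\lambda$ put
\[N_\lambda\xi=\sum_{j,l}\xi(X_j)\lambda_{jl}\,d\mu_l.\]
For real anti-symmetric $\lambda$, the shear $1+N_\lambda$ is the map $\mathcal{F}_t^*$ of \cite[\S6]{Wa}. Since $d\mu_l(X_j)=0$, the shear does not change $\xi_X$, and $N_\lambda N_{\lambda'}=0$. Since $\Pi(d\mu_l,\eta)=\eta(X_l)$, we have
\begin{align}
\Pi\big((1+N_\lambda)\xi,(1+N_{\lambda'})\eta\big)&=\Pi(\xi,\eta)+\xi_X^T(\lambda-\lambda'^{\,T})\eta_X,\label{shP}\\
h\big((1+N_\lambda)\xi,(1+N_\lambda)\eta\big)&=h(\xi,\eta)+\ii\,\xi_X^T(\lambda-\lambda^*)\bar\eta_X.\label{shh}
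\end{align}

\begin{lemma}\label{shear}
Let $J$ be a $\T$-invariant tamed complex structure, and suppose $h$ is positive-definite on $\Lambda'=(1+N_\lambda)\Lambda$. For $\zeta\in\mathbb{C}^m$ let $e(\zeta)$ be the time one flow of $\sum_j(\re\zeta_j\,X_j+\im\zeta_j\,JX_j)$. Then
\[\Phi(p)=e(\lambda\mu(p))\,p\]
is an equivariant diffeomorphism, isotopic to the identity, and $\Phi^*\Lambda=\Lambda'$. In particular $\Lambda'$ is integrable.
\end{lemma}
\begin{proof}
Let $w$ be holomorphic near $\Phi(p)$ and put $\zeta=\lambda\mu(p)$. The function $w\circ e(\zeta)$ is holomorphic near $p$. It is also holomorphic in $\zeta$, with $\zeta_j$-derivative $X_j(w\circ e(\zeta))$. By the chain rule,
\[d(w\circ\Phi)_p=(1+N_\lambda)\,d(w\circ e(\zeta))_p.\]
So $\Phi^*$ maps $\Lambda$ onto $\Lambda'$. As $\Lambda'\oplus\bar\Lambda'=T^*_{\mathbb C}M$, the map $\Phi$ is a local diffeomorphism. The right side of (\ref{shh}) is affine in $\lambda$, so the same holds with $s\lambda$ in place of $\lambda$ for $s\in[0,1]$. A local diffeomorphism of $M$ homotopic to the identity is a covering of degree one, hence a diffeomorphism. Equivariance is clear.
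\end{proof}
In the toric case, maps of this form appear in \cite{BG}.

\subsection{Poisson tensors generated by the action}
For real anti-symmetric matrices $C,F$ put
\[\lambda=\tfrac12F+\ii\,C,\qquad B=\tfrac{\ii}{2}F,\qquad \beta_\lambda=\sum_{j<l}2\lambda_{jl}X_j^h\wedge X_l^h.\]
Here $X_j^h$ is the $(1,0)$-part of $X_j$, so that $\beta_\lambda(\xi,\eta)=2\xi_X^T\lambda\eta_X$ on $(1,0)$-forms.

Let $I_0$ be an invariant K\"ahler structure on $(M,\Omega)$ with metric $g$. Put $H_{jl}=g(X_j,X_l)$. For an orthonormal frame $\xi_i$ of $\Lambda_0$ put $V_{ij}=\xi_i(X_j)$. The orbits are isotropic, so $V^*V$ is real, and (\ref{metric}) gives $V^*V=H/2$. By (\ref{shh}), the Gram matrix of the frame $(1+N_\lambda)\xi_i$ is
\begin{equation}\label{gram}G=1+\ii\,VFV^*,\qquad\text{and so}\qquad\det G=\det(1+BH).\end{equation}
The nonzero eigenvalues of $G-1$ are those of $BH$, and those of $H^{1/2}BH^{1/2}$. The last matrix is Hermitian and purely imaginary, so they are real and occur in pairs $\pm b$. Thus $G$ is positive-definite if and only if
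\begin{equation}\label{pos}\text{all eigenvalues of $BH$ lie in $(-1,1)$.}\end{equation}
In the toric case $H$ is the inverse Hessian of the symplectic potential, and (\ref{pos}) is the positivity condition of \cite[\S6]{Wa}.

\begin{theorem}\label{struct}
The formula $\Lambda_\pm=(1\pm N_\lambda)\Lambda_0$ gives a bijection between the invariant K\"ahler structures $I_0$ on $(M,\Omega)$ satisfying (\ref{pos}) on $M$ and the invariant GK structures of symplectic type with Poisson tensor $\beta_\lambda$. Moreover $(M,J_+)$ is biholomorphic to $(M,I_0)$ by an equivariant map isotopic to the identity.
\end{theorem}
\begin{proof}
Let $I_0$ satisfy (\ref{pos}). Then $h$ is positive-definite on both bundles $\Lambda_\pm$, and they are integrable by Lemma~\ref{shear}. By (\ref{shP}) they are $\Pi$-orthogonal, and $\Pi|_{\Lambda_+}=\beta_\lambda$. So we have a GK structure with the right Poisson tensor. The biholomorphism is the map $\Phi$ of the lemma.

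Conversely, let $J_+$ be invariant with Poisson tensor $\beta_\lambda$, and put $\Lambda_0=(1-N_\lambda)\Lambda_+$. Then $\Lambda_+=(1+N_\lambda)\Lambda_0$, and $\Pi|_{\Lambda_0}=0$ by (\ref{shP}). The bundle $(1-N_\lambda)\Lambda_0$ has rank $n$ and is $\Pi$-orthogonal to $\Lambda_+$, so it equals $\Lambda_-$. For $0\ne\xi\in\Lambda_0$, (\ref{shh}) shows that $h(\xi,\xi)$ is the average of the values of $h$ on $(1\pm N_\lambda)\xi$. These are positive because $J_\pm$ are tamed. So $\Lambda_0$ is compatible with $\Omega$. It is integrable by Lemma~\ref{shear} applied to $J_+$, and (\ref{pos}) holds because $J_+$ is tamed.
\end{proof}

\section{The scalar curvature}\label{scal}
From now on we fix a compact connected K\"ahler manifold $(M,I)$ and a K\"ahler class $\alpha$. We also fix a maximal compact torus $\T$ in the reduced automorphism group, the connected group generated by the holomorphic vector fields that have a zero. A Poisson tensor generated by some torus in this group has the form $\beta_\lambda$ for a suitable choice of $\T$.

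Choose an invariant K\"ahler form $\omega\in\alpha$. Let $\cH$ be the space of smooth invariant functions $\varphi$ with $\omega_\varphi=\omega+dd^c\varphi>0$. Each $\varphi$ has a probability measure $d\nu_\varphi$, a matrix $H_\varphi$, and a moment map $\mu_\varphi$, normalized to have mean zero. The image of $\mu_\varphi$ does not depend on $\varphi$. Let $\cK_\varphi$ be the space of affine functions of $\mu_\varphi$. Since $\T$ is maximal, an invariant function $f$ satisfies $\cD f=0$ if and only if $f\in\cK_\varphi$.

Let $\ell_\varphi$ be the $L^2(d\nu_\varphi)$-projection of $S_\varphi$ to $\cK_\varphi$. It is a fixed affine function of $\mu_\varphi$ \cite{FM}. The relative Mabuchi energy $\cM$ is defined, up to a constant, by
\[d\cM_\varphi(f)=-\int_Mf(S_\varphi-\ell_\varphi)\,d\nu_\varphi.\]
Its critical points are the invariant extremal K\"ahler metrics.

Let $\GK(\lambda,\alpha)$ be the set of symplectic forms $\Omega\in\alpha$ for which $J_+=I$ is a GK structure with Poisson tensor $\beta_\lambda$. Let $\cH_F\subset\cH$ be the open subset where (\ref{pos}) holds. For $\varphi\in\cH_F$, Thm.~\ref{struct} turns $(\omega_\varphi,I)$ into a GK structure on $(M,\omega_\varphi)$. We denote its scalar curvature by $\kappa_\varphi$. Transported by $\Phi$, this structure becomes an invariant element of $\GK(\lambda,\alpha)$.

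Every invariant $\Omega\in\GK(\lambda,\alpha)$ is isomorphic to a structure obtained in this way. Indeed, $\Omega-\omega$ is the differential of an invariant 1-form, so the action is Hamiltonian for $\Omega$. Thm.~\ref{struct} then gives $I_0$ and $\Phi:(M,I)\to(M,I_0)$, and $\Phi^*\Omega$ is the required K\"ahler form.

On $\cH_F$ define
\[\Psi(H)=-\log\det(1+BH),\qquad \cP(\varphi)=\int_M\Psi(H_\varphi)\,d\nu_\varphi,\qquad \cM_F=\cM+\cP.\]
As the eigenvalues of $BH$ occur in pairs $\pm b$,
\begin{equation}\label{series}\Psi(H)=\sum_{p\ge1}\frac1{2p}\tr(BH)^{2p}\ \ge0.\end{equation}

\begin{theorem}\label{grad}
For $\varphi\in\cH_F$ and every invariant function $f$,
\[d(\cM_F)_\varphi(f)=-\int_Mf(\kappa_\varphi-\ell_\varphi)\,d\nu_\varphi.\]
The function $\kappa_\varphi-\ell_\varphi$ is orthogonal to $\cK_\varphi$, and it vanishes if and only if the GK structure is extremal.
\end{theorem}
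\begin{proof}
We work on $(M,\omega_\varphi)$, drop the subscript $\varphi$, and write $N=N_\lambda$. The flow $\chi_t$ of $X_f$ preserves the $X_j$ and the $\mu_j$, so it commutes with $N$. Consider the family of GK structures
\[\Lambda(t,s)=(1+sN)\chi_t^*\Lambda_0,\qquad s\in[0,1].\]
Fix a point of $M$. For a frame $\eta_i(t,s)$ of $\Lambda(t,s)$ at this point, with Gram matrix $G$, define a 1-form in the variables $(t,s)$ by
\[\vartheta=\vartheta_t\,dt+\vartheta_s\,ds=\im\sum_{i,k}h(d\eta_i,\eta_k)(G^{-1})_{ki}.\]
Changing the frame by a matrix $Q$ adds $\im\,d\log\det Q$ to $\vartheta$, so $d\vartheta$ does not depend on the frame. At a given $(t,s)$, compute it in a frame that is orthonormal there and has its derivatives in $\Lambda^\perp$. This gives
\[\partial_t\vartheta_s-\partial_s\vartheta_t=2\im\langle\partial_t\Lambda,\partial_s\Lambda\rangle.\]
Integrating (\ref{mom}) in $s$, with $c_0=4$, we get
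\begin{equation}\label{trans}\int_Mf(\kappa-S)\,d\nu=2\int_M\int_0^1(\partial_t\vartheta_s-\partial_s\vartheta_t)\big|_{t=0}\,ds\,d\nu.\end{equation}

Now take $\eta_i=(1+sN)\xi_i(t)$, where $\xi_i(t)$ is a frame of $\chi_t^*\Lambda_0$. Then $\vartheta_s$ does not depend on the choice of the $\xi_i(t)$. So it is a function on $M$, and at time $t$ it is the pull-back by $\chi_t$ of its value at time $0$. The first term in (\ref{trans}) therefore integrates to zero.

For the second term, let $\xi_i(0)$ be orthonormal with $\dot\xi_i(0)=a_f\xi_i(0)$, and put $W_{ij}=(a_f\xi_i)(X_j)$. By (\ref{shh}), at $t=0$,
\[\vartheta_t|_{s=0}=0,\qquad \vartheta_t|_{s=1}=\im\tr(\ii\,WFV^*G^{-1}),\]
with $G$ as in (\ref{gram}). On the other hand, by (\ref{var}), the variation in the direction $f$ has $\dot V=\ii\,W$. As $\Psi=-\log\det G$, this variation has
\[\dot\Psi=-2\re\tr(\ii\,\dot VFV^*G^{-1})=2\vartheta_t|_{s=1}.\]
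Hence $\int f(\kappa-S)\,d\nu=-d\cP(f)$, which is the first claim.

If $f\in\cK$ then $a_f=0$, so $d\cP(f)=0$. Thus $\ell$ is also the projection of $\kappa$ to $\cK$. Finally, $\kappa$ is invariant, so the flow of $X_\kappa$ commutes with $N$. It preserves $\Lambda_+$ if and only if it preserves $\Lambda_0$, that is, if and only if $\kappa\in\cK$.
\end{proof}
\noindent\emph{Remark.} In particular $\kappa_\varphi$ does not depend on $C$. For $F=0$ this goes back to Goto \cite{Go1}. In the toric case, with symplectic potential $\tau$, the theorem gives the formula $\kappa=-\sum_{j,l}\partial_j\partial_l(\mathrm{Hess}\,\tau+B)^{-1}_{jl}$ of \cite{ASU}.

\begin{proposition}\label{lin}
Suppose $\kappa_\varphi=\ell_\varphi$. Then the linearization of $\ell-\kappa$ at $\varphi$ is the restriction to invariant functions of a self-adjoint elliptic operator $L$ of order four that commutes with $\T$. On invariant functions, $L$ has kernel $\cK_\varphi$ and image $\cK_\varphi^\perp$.
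\end{proposition}
\begin{proof}
Since $\ell-\kappa$ vanishes at $\varphi$, we may linearize with the symplectic form held fixed, and then $\ell$ does not vary. The map $1+N_\lambda$ induces a holomorphic automorphism of the Grassmannian at each point. Denote its differential at $\Lambda_0$ by $a\mapsto\hat a$. For invariant $f$ and $f'$, the flow of $X_{f'}$ moves $\Lambda_+$ by $\hat a_{f'}$, and the variation in the direction $f$ moves it by $\ii\,\hat a_f$. By (\ref{mom}),
\[\int_Mf'\,Lf\,d\nu=4\int_M\re\langle\hat a_{f'},\hat a_f\rangle\,d\nu.\]
Since $a\mapsto\hat a$ is injective, this says $L=\cD^*\mathcal{A}\cD$ for an invariant, symmetric, positive-definite bundle map $\mathcal A$. The symbol of $\cD$ is injective, so $L$ is elliptic, and its kernel is that of $\cD$.
\end{proof}

\section{Convexity}\label{conv}
The extra term $\cP$ is built from the norms of holomorphic vector fields. Its convexity comes from the following inequality of Bochner type.

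\begin{lemma}\label{boch}
Let $\T$ act by holomorphic isometries, with isotropic orbits, on a K\"ahler manifold with metric $\tilde g$. Put $H_{jl}=\tilde g(X_j,X_l)$. For each $p\ge1$ there is a constant $A$, depending only on $p$ and $B$, such that
\[\Delta\tr(BH)^{2p}\ge-A\,|H|^{2p-1}\max_{j,l}\big|\Ric(X_j^h,\overline{X_l^h})\big|.\]
\end{lemma}
\begin{proof}
Take holomorphic normal coordinates $z$ at the given point, and let $Z$ be the holomorphic matrix with entries $dz^i(X_j)$. Write $H=H'+H''$ with $H'=Z^T\bar Z$. Then $H''=O(|z|^2)$, and $\Delta H''_{jl}(0)$ is a universal multiple of $\Ric(X_j^h,\overline{X_l^h})$. Since $H$ is real,
\[\tr(BH)^{2p}=\tr(BHB\bar H)^p.\]
Expand the right side. The term without $H''$ is $\tr(PP^*)^p$, where $P=ZBZ^T$. This is a convex function of the holomorphic matrix $P$, so it is subharmonic. The other terms contribute to the Laplacian at the origin only when both derivatives fall on a single factor $H''$.
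\end{proof}

\begin{theorem}\label{tangent}
Let $\varphi_0,\varphi_1\in\cH_F$, and let $u_t$, $t\in[0,R]$, be the geodesic from $\varphi_0$ to $\varphi_1$. Then
\[\cM_F(\varphi_1)-\cM_F(\varphi_0)\ge-R\int_M\dot u_0\,(\kappa_{\varphi_0}-\ell_{\varphi_0})\,d\nu_{\varphi_0}.\]
In particular, an extremal GK structure minimizes $\cM_F$.
\end{theorem}
\begin{proof}
We may assume $R=1$. By Fact III and Thm.~\ref{grad}, it suffices to prove
\begin{equation}\label{Pconv}\cP(\varphi_1)-\cP(\varphi_0)\ge\int_M\dot u_0\,(S_{\varphi_0}-\kappa_{\varphi_0})\,d\nu_{\varphi_0}.\end{equation}
Let $\Psi_q$ be the $q$-th partial sum of (\ref{series}), and let $\cP_q$ be the corresponding functional. It is defined on all of $\cH$.

Let $\tilde\omega=\omega+dd^cu^\epsilon$ be the K\"ahler form on $M\times[0,1]\times S^1$ given by Fact I. Its volume form is a constant multiple of $\omega^n\wedge dt\wedge ds$, so its Ricci form is the pull-back of that of $\omega$. The $X_j$ are tangent to the slices, so the matrix $H$ of $\tilde\omega$ is $H_{u^\epsilon_t}$ on the slice $t$. It is bounded independently of $\epsilon$. By Lemma~\ref{boch},
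\[dd^c\Psi_q(H)\wedge\tilde\omega^n\ge-A_q\,\tilde\omega^{n+1}=-A_q\,\epsilon\,\omega^n\wedge dt\wedge ds,\]
with $A_q$ independent of $\epsilon$. Integration over the slices commutes with $dd^c$, and $\tilde\omega^n$ is closed. Hence $\frac{d^2}{dt^2}\cP_q(u^\epsilon_t)\ge-A_q\epsilon$, and so
\[\cP_q(\varphi_1)-\cP_q(\varphi_0)\ge d(\cP_q)_{\varphi_0}(\dot u_0^\epsilon)-A_q\epsilon.\]
By (\ref{var}), at $\varphi_0$ we have
\[d\cP_q(f)=\int_M\sum_{j,l}\frac{\partial\Psi_q}{\partial H_{jl}}\,\cD f(X_j,X_l)\,d\nu=\int_Mf\,\sigma_q\,d\nu\]
for a smooth function $\sigma_q$, found by integrating by parts twice. As $\dot u_0^\epsilon\to\dot u_0$ uniformly, we may let $\epsilon\to0$.

The series (\ref{series}) converges with all derivatives on compact sets of matrices satisfying (\ref{pos}). So $\cP_q\to\cP$ at the two endpoints, and $\sigma_q\to S_{\varphi_0}-\kappa_{\varphi_0}$ uniformly. Letting $q\to\infty$ gives (\ref{Pconv}).
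\end{proof}

Next we show that every potential lies at bounded distance from $\cH_F$.

\begin{lemma}\label{shrink}
There is a constant $A$, depending on $F$, with the following property. For every $\varphi\in\cH$ there is $\varphi'\in\cH_F$ such that
\[\sup_M|\varphi'-\varphi|\le A,\qquad \cM_F(\varphi')\le\cM(\varphi)+A.\]
\end{lemma}
\begin{proof}
Apply the shear with matrix $-\ii\,r\,\mathrm{Id}$, $r\ge0$, to the K\"ahler structure $(\omega_\varphi,I)$. By (\ref{shP}) the sheared bundle is still $\Pi$-isotropic. By (\ref{shh}) its Gram matrix is $1+2rVV^*$. So it is again a K\"ahler structure, and its matrix $H$ is
\[H_r=2V^*(1+2rVV^*)^{-1}V=H_\varphi(1+rH_\varphi)^{-1}\le r^{-1}\mathrm{Id}.\]
Let $\Phi_r$ be the diffeomorphism of Lemma~\ref{shear}. Then $\omega_r=(\Phi_r)_*\omega_\varphi$ is a K\"ahler form on $(M,I)$, with moment map $\mu^r=\mu_\varphi\circ\Phi_r^{-1}$. The family $\Phi_r$ is generated by $-\sum_j\mu_j^rIX_j$, which is the $\omega_r$-gradient of $\frac12|\mu^r|^2$. Hence $\omega_r=\omega_{\varphi_r}$, where $\varphi_0=\varphi$ and
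\[\dot\varphi_r=-\tfrac12|\mu^r|^2.\]
This velocity is bounded independently of $\varphi$.

We claim that $\int_M(\frac12|\mu|^2S+\tr H)\,d\nu$ is constant on $\cH$. (This is a special case of an identity of Lahdili \cite{La1}.) The Hessian of $\frac12|\mu|^2$ is $\sum_jd\mu_j\otimes d\mu_j$ plus an $I$-invariant tensor. So by (\ref{varS}), the variation of $\int\frac12|\mu|^2S\,d\nu$ in a direction $f$ is
\[\sum_j\int_M\cD f(IX_j,IX_j)\,d\nu=-\sum_j\int_M\cD f(X_j,X_j)\,d\nu.\]
This cancels the variation of $\int\tr H\,d\nu$, which proves the claim.

Since $\tr H\ge0$, the derivative $\frac{d}{dr}\cM(\varphi_r)=\int\frac12|\mu|^2(S-\ell)\,d\nu$ is bounded above independently of $\varphi$. Now take $\varphi'=\varphi_r$ with $r=1+\|F\|$, where $\|F\|$ is the operator norm. The eigenvalues of $BH_r$ then lie in $[-\frac12,\frac12]$, so $\varphi'\in\cH_F$ and $\cP(\varphi')\le m\log2$.
\end{proof}

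In particular $\GK(\lambda,\alpha)$ is never empty. Coercivity, and the functional $\cJ$ that measures it, are recalled in the appendix.

\begin{corollary}\label{coer}
For every $F$, the functional $\cM_F$ is coercive on $\cH_F$ if and only if $\cM$ is coercive on $\cH$.
\end{corollary}
\begin{proof}
One direction follows from $\cM_F\ge\cM$. The other follows from Lemma~\ref{shrink}, since $|\cJ(\varphi')-\cJ(\varphi)|\le2\sup|\varphi'-\varphi|$.
\end{proof}

\section{Extremal GK structures and coercivity}\label{nec}
The next proof follows the scheme of Darvas and Rubinstein \cite{DR}, and it borrows the idea of perturbing the critical point from \cite{BB,BDL}. We have no regularity theory for weak minimizers of $\cM_F$. In its place we use a separation argument for the initial velocity of a limiting ray.

\begin{theorem}\label{proper}
If $\cM_F$ has a critical point in $\cH_F$, then it is coercive.
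\end{theorem}
\begin{proof}
Take the critical point as the reference metric, so that it is $\varphi=0$. Normalize $\cM(0)=0$, and write $\mu,d\nu,\cK$ for the objects at $0$. By Thm.~\ref{tangent}, $\cM_F\ge\cM_F(0)\ge0$.

Suppose $\cM_F$ is not coercive. Then there are $\varphi_k\in\cH_F$ with $\cM_F(\varphi_k)\le\cJ(\varphi_k)/k-k$, and so $\cJ(\varphi_k)\to\infty$. The set $\cH_F$ and the functionals $\cM_F,\cJ$ are invariant under $\T_{\mathbb C}$ and under adding constants. We may therefore assume
\[E(\varphi_k)=0,\qquad R_k:=\sup_M\varphi_k\in[\cJ(\varphi_k),\cJ(\varphi_k)+1].\]
Then $\cM(\varphi_k)\le\cM_F(\varphi_k)\le R_k/k$.

\medskip\noindent\emph{Step 1: the limiting ray.}
Let $u^k_t$, $t\in[0,R_k]$, be the geodesic from $0$ to $\varphi_k$. By Facts II and III, for $t\le1$,
\[E(u_t^k)=0,\qquad\sup_Mu_t^k=t,\qquad\cM(u_t^k)\le1.\]
From now on $t$ ranges over $1,\frac12,\frac13,\dots$. By Fact IV and a diagonal argument, we may assume that $u^k_t\to u_t$ in $L^1$ for each such $t$, with $E(u_t)=0$.

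For $\zeta\in\ft$ let $\gamma_t$ be the flow of $-IX_\zeta$, where $X_\zeta$ has Hamiltonian $\mu^\zeta=\langle\mu,\zeta\rangle$. By Fact II, $\gamma_t\cdot u^k_t$ is the geodesic from $0$ to $\gamma_{R_k}\cdot\varphi_k$. So $(\gamma_t\cdot u_t^k)/t$ is nondecreasing in $t$, and
\[\sup_M\gamma_1\cdot u_1^k=R_k^{-1}\sup_M\gamma_{R_k}\cdot\varphi_k\ge\cJ(\varphi_k)/R_k\longrightarrow1.\]
Passing to the limit, with Hartogs' lemma for the supremum, we find for every $\zeta$ that
\begin{equation}\label{ray}(\gamma_t\cdot u_t)/t\ \text{ is nondecreasing in }t,\qquad\sup_M\gamma_1\cdot u_1\ge1.\end{equation}

\medskip\noindent\emph{Step 2: if $\rho>0$ is smooth and invariant, and $\int\rho\mu\,d\nu=0$, then $\int u_t\rho\,d\nu\ge0$.}
We may assume $\int\rho\,d\nu=1$, so that $1-\rho$ is orthogonal to $\cK$. By Prop.~\ref{lin} there is a smooth invariant $w$ with $Lw=1-\rho$. For small $\epsilon>0$ we have $\epsilon w\in\cH_F$ and
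\[(\ell_{\epsilon w}-\kappa_{\epsilon w})\,d\nu_{\epsilon w}=\epsilon\big(1-\rho+O(\epsilon)\big)\,d\nu,\qquad d\nu_{\epsilon w}=(1+O(\epsilon))\,d\nu.\]
Here and below, the constants in $O(\epsilon)$ do not depend on $k$.

Let $u^{k,\epsilon}$ be the geodesic on $[0,R_k]$ from $\epsilon w$ to $\varphi_k$, and let $v_k$ be its initial velocity. By Fact II, for large $k$,
\[v_k\le\frac{\varphi_k-\epsilon w}{R_k}\le2,\qquad\int_Mv_k\,d\nu_{\epsilon w}=-\frac{E(\epsilon w)}{R_k}\longrightarrow0.\]
So $\int|v_k|\,d\nu$ is bounded independently of $k$ and $\epsilon$, and $\int v_k\,d\nu=O(\epsilon)+o(1)$ as $k\to\infty$. Thm.~\ref{tangent} gives
\[\int_Mv_k\big(1-\rho+O(\epsilon)\big)\,d\nu\le\frac{\cM_F(\varphi_k)-\cM_F(\epsilon w)}{\epsilon R_k}\le\frac1{\epsilon k}.\]
Therefore $\int v_k\rho\,d\nu\ge-O(\epsilon)-o(1)$. By Fact II again,
\[u_t^k\ge u_t^{k,\epsilon}-\epsilon\sup|w|\ge t\,v_k-2\epsilon\sup|w|.\]
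Integrate against $\rho\,d\nu$, and let first $k\to\infty$ and then $\epsilon\to0$. This proves Step 2.

\medskip\noindent\emph{Step 3: separation.}
By (\ref{ray}) with $\zeta=0$, the functions $u_t/t\le1$ decrease to an invariant function $v$ as $t\to0$. By Step 2 and monotone convergence, $\int v\rho\,d\nu\ge0$ for all $\rho$ as in that step. Taking $\rho=1$ shows $v\in L^1$. Consider the set
\[\Big\{\Big(\int\rho\mu\,d\nu,\ \int\rho v\,d\nu+r\Big):\ \rho>0\text{ smooth and invariant},\ r\ge0\Big\}\]
in $\ft^*\times\mathbb{R}$. It is a convex cone and does not contain $(0,-1)$. Hence some nonzero linear form $(\zeta,c)$ is nonnegative on it. This means that $c\ge0$ and $\mu^\zeta+cv\ge0$ almost everywhere. If $c=0$, then $\mu^\zeta\ge0$ has mean zero, which forces $\zeta=0$. So we may take $c=1$, and then
\[u_t\ge tv\ge-t\mu^\zeta.\]
For this $\zeta$, Fact II gives
\[\gamma_t\cdot u_t\ge-t\,\mu^\zeta\circ\gamma_t+\gamma_t\cdot0=O(t^2)\]
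uniformly on $M$. By the monotonicity in (\ref{ray}), $\gamma_1\cdot u_1\ge0$. But $E(\gamma_1\cdot u_1)=0$, and a nonnegative $\omega$-psh function $u$ has $E(u)\ge\frac1{n+1}\int u\,d\nu$. Hence $\gamma_1\cdot u_1=0$. This contradicts (\ref{ray}).
\end{proof}

So far all structures have been $\T$-invariant. For extremal ones this is no restriction.

\begin{lemma}\label{inv}
If $\GK(\lambda,\alpha)$ contains an extremal structure, then it contains a $\T$-invariant one isomorphic to it.
\end{lemma}
\begin{proof}
Let $\Omega$ be extremal. Consider the holomorphic vector fields $Y$ that preserve $\beta_\lambda$ and satisfy $\iota_Y\Omega=du+J_-^*d\psi$ for some functions $u,\psi$. They generate a connected Lie group $\mathcal G$. By \cite[Thm.~1.2]{ASU}, a maximal compact connected subgroup of $\mathcal G$ preserves $\Omega$. Every compact torus in $\mathcal G$ is conjugate into this subgroup, so it is enough to show $\T\subset\mathcal G$.

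Let $Y\in\ft$. Its flow preserves $\GK(\lambda,\alpha)$. By \cite[Prop.~2.17]{ASU}, the velocity of a smooth path in this space has the form $d(J_-^*d\psi)$. So $\iota_Y\Omega-J_-^*d\psi$ is closed for some $\psi$. Since $(M,I)$ is K\"ahler, we can write
\[\iota_Y\Omega=du+J_-^*d\psi+\theta,\]
where $\theta$ is the real part of a holomorphic 1-form. Both $\theta$ and $I^*\theta$ are closed. The function $I^*\theta(Y)$ is constant, and it vanishes because $Y$ has a zero.

Pair the last equation with $I^*\theta$ using $\Pi$, and integrate over $(M,\Omega)$. The left side gives zero. So do the first two terms on the right, by (\ref{adj}) and Stokes' theorem. What remains is $\int\Omega(\theta^\sharp,I\theta^\sharp)\,\Omega^n=0$. Since $\Omega$ tames $I$, we get $\theta=0$.
\end{proof}

\section{Constructing extremal GK structures from extremal K\"ahler metrics}\label{cons}
The converse direction is a deformation argument in the manner of LeBrun and Simanca \cite{LS}. It was carried out in the toric case in \cite{ASU}.

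\begin{proposition}\label{open}
If $\cM$ has a critical point in $\cH$, then $\cM_F$ has a critical point in $\cH_F$ for all small $F$.
\end{proposition}
\begin{proof}
Take the critical point to be $\varphi=0$. For small $F$, the formula for $\cP$ makes sense for all small potentials, invariant or not. So by Thm.~\ref{grad}, $\kappa_\varphi-\ell_\varphi$ is the restriction to invariant potentials of a nonlinear differential operator of order four. This operator depends smoothly on $F$, and its leading part is that of $S_\varphi$ when $F=0$. Hence it is elliptic for small $F$ and $\varphi$.

Work in H\"older spaces of invariant functions. By Prop.~\ref{lin} with $F=0$ and the implicit function theorem, for small $F$ there is a small $\varphi\in C^{4,1/2}$ with $\kappa_\varphi-\ell_\varphi\in\cK_0$. It is smooth by elliptic regularity. By Thm.~\ref{grad}, $\kappa_\varphi-\ell_\varphi$ is orthogonal to $\cK_\varphi$ in $L^2(d\nu_\varphi)$. The pairing between $\cK_0$ and $\cK_\varphi$ is nondegenerate for small $\varphi$, so $\kappa_\varphi=\ell_\varphi$.
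\end{proof}

\begin{theorem}\label{main}
Let $(M,I)$ be a compact connected K\"ahler manifold, $\alpha$ a K\"ahler class, and $\T$ a maximal compact torus of the reduced automorphism group. Write $\lambda=\frac12F+\ii\,C\in\wedge^2\ft_{\mathbb C}$. The following are equivalent.
\begin{enumerate}
\item[(i)] For some $\lambda$, the space $\GK(\lambda,\alpha)$ contains an extremal GK structure.
\item[(ii)] For some $F$, or equivalently for every $F$, the energy $\cM_F$ is coercive.
\item[(iii)] The class $\alpha$ contains an extremal K\"ahler metric.
\item[(iv)] There is $\epsilon>0$ such that $\GK(\lambda,\alpha)$ contains an extremal GK structure for all $C$ and all $F$ with $\|F\|<\epsilon$.
\end{enumerate}
Statements (i), (iii) and (iv) remain equivalent if ``extremal'' is replaced by ``of constant scalar curvature''.
\end{theorem}
\begin{proof}
Assume (i). By Lemma~\ref{inv} we may take the structure to be invariant. By \S\ref{scal} it comes from a critical point of $\cM_F$. Thm.~\ref{proper} and Cor.~\ref{coer} then give (ii).

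By Cor.~\ref{coer} and Fact V, (ii) implies (iii).

Assume (iii). By Calabi's theorem \cite{Ca} we may take the metric to be $\T$-invariant. Prop.~\ref{open} and Thm.~\ref{grad} then give (iv), with no condition on $C$. Clearly (iv) implies (i).

Finally, an invariant extremal structure has scalar curvature $\ell_\varphi$, whether it is K\"ahler or GK. Whether $\ell_\varphi$ is constant depends only on $(M,I,\alpha)$.
\end{proof}

For a polarized manifold, condition (iii) is equivalent to relative $\widehat{\mathrm K}$-polystability by Boucksom and Jonsson \cite[Thm.~B]{BJ}. It is equivalent to $\T_{\mathbb C}$-uniform relative K-stability by Trusiani \cite[Thm.~C]{Tr}. So we have the following.

\begin{corollary}\label{alg}
Let $\alpha=2\pi c_1(\mathcal L)$ with $\mathcal L$ ample, and fix $\lambda$. If $\GK(z\lambda,\alpha)$ contains an extremal structure for one $z\in\mathbb{C}$, then $(M,I,\mathcal L)$ is uniformly relatively K-stable. Conversely, this stability implies that $\GK(z\lambda,\alpha)$ contains an extremal structure for all small $z$.
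\end{corollary}

In \cite{APS}, a test configuration is called \emph{Poisson} if $\beta$ extends to a $\mathbb{C}^*$-invariant Poisson structure on it, tangent to the fibres. The triple $(M,\beta,\alpha)$ is \emph{Poisson K-polystable} if all Poisson test configurations have nonnegative Donaldson--Futaki invariant, with equality only when the central fibre is isomorphic to $(M,\beta)$. The next result is \cite[Conj.~1]{APS} for Fano manifolds and tensors generated by a torus.

\begin{corollary}\label{fano}
Let $(M,I)$ be Fano and $\alpha=2\pi c_1(M)$. For every $\lambda$, the following are equivalent.
\begin{enumerate}
\item[(a)] $(M,\beta_\lambda,\alpha)$ is Poisson K-polystable.
\item[(b)] $\GK(z\lambda,\alpha)$ contains a structure of constant scalar curvature for all small $z$.
\item[(c)] It contains such a structure for some $z\ne0$.
\end{enumerate}
\end{corollary}
\begin{proof}
The vector fields $X_j^h$ extend to every $\T_{\mathbb C}$-equivariant test configuration, so every such test configuration is Poisson. Thus (a) implies that $M$ is $\T_{\mathbb C}$-equivariantly K-polystable. By Datar and Sz\'ekelyhidi \cite{DS}, $M$ is then K\"ahler--Einstein, and Thm.~\ref{main} gives (b). Clearly (b) implies (c).

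Assume (c). By Thm.~\ref{main}, $M$ is K\"ahler--Einstein. Hence it is K-polystable and $\mathrm{Aut}_0(M)$ is reductive. By \cite[Thm.~1]{APS}, (a) then holds if $\beta_\lambda$ has a closed orbit under $\mathrm{Aut}_0(M)$. Consider the moment map on the space of bivectors for a maximal compact subgroup containing $\T$. Since $\T$ fixes $\beta_\lambda$, its value at $\beta_\lambda$ is $\T$-invariant and vanishes on $\ft$. As $\T$ is maximal, this value is zero. The orbit is closed by the Kempf--Ness theorem.
\end{proof}

\section{An example on projective bundles}\label{ex}
Let $\Sigma$ be a compact Riemann surface of genus at least two, and let
\[M=\mathbb{P}(\mathcal E),\qquad \mathcal E=\mathcal E_0\oplus\mathcal E_1\oplus\mathcal E_2,\]
where the $\mathcal E_j$ are nonzero holomorphic vector bundles. Scaling $\mathcal E_1$ and $\mathcal E_2$ gives vector fields $X_1,X_2$ and a nonzero Poisson tensor $\beta=X_1^h\wedge X_2^h$. By \cite{ACGT}, a K\"ahler class on $M$ contains a K\"ahler metric of constant scalar curvature if and only if $\mathcal E$ is polystable. So Thm.~\ref{main} gives a statement of Narasimhan--Seshadri type:

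\emph{A K\"ahler class on $\mathbb{P}(\mathcal E)$ contains a GK structure of constant scalar curvature, with Poisson tensor a nonzero multiple of $\beta$, if and only if $\mathcal E$ is polystable.}

This obstruction is not detected by vector fields. Take four pairwise non-isomorphic line bundles $L_1,\dots,L_4$ of degree zero. Let $\mathcal E_0$ be a non-split extension of $L_2$ by $L_1$, and let $\mathcal E_1=L_3$ and $\mathcal E_2=L_4$. Then $\mathcal E_0$ is simple and there are no nonzero maps between different summands. So $\mathrm{Aut}_0(M)=(\mathbb{C}^*)^2$ is reductive. The bundle $\mathcal E$ is a torus-equivariant deformation of the polystable bundle $\bigoplus L_i$, so the Futaki invariant vanishes in every K\"ahler class. By Lemma~\ref{shrink}, every K\"ahler class contains GK structures with Poisson tensor $z\beta$, for every $z\in\mathbb{C}$. But $\mathcal E$ is not polystable, so none of them is extremal.

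\section{Appendix}
We list the results from K\"ahler geometry used above. The notation is that of \S\ref{scal}.

The Monge--Amp\`ere energy of a bounded $\omega$-psh function $u$ is
\[E(u)=\frac{1}{(n+1)\int_M\omega^n}\sum_{j=0}^n\int_Mu\,\omega_u^j\wedge\omega^{n-j},\]
and it extends to functions of finite energy. For $\gamma\in\T_{\mathbb C}$, let $\gamma\cdot0$ be the potential of $\gamma^*\omega$ with $E=0$, and put $\gamma\cdot u=u\circ\gamma+\gamma\cdot0$. This action preserves $E$ and $\cM$. Set
\[\cJ(\varphi)=\inf_{\gamma\in\T_{\mathbb C}}\sup_M(\gamma\cdot\varphi)-E(\varphi)\ \ge0.\]
It differs by a bounded amount from Aubin's functional minimized over $\T_{\mathbb C}$. A functional is \emph{coercive} if it is at least $\delta\cJ-A$ for some $\delta,A>0$. This notion does not depend on the reference form $\omega$.

\medskip\noindent\textbf{Fact I} (\cite{Ch,Bl}). Let $\varphi_0,\varphi_1\in\cH$. Give $[0,1]\times S^1$ the complex coordinate $t+\ii s$. For each $\epsilon\in(0,1]$ there is a smooth $\T\times S^1$-invariant function $u^\epsilon$ on $M\times[0,1]\times S^1$, with boundary values $\varphi_0,\varphi_1$, such that
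\[\omega+dd^cu^\epsilon>0,\qquad(\omega+dd^cu^\epsilon)^{n+1}=\epsilon\,\omega^n\wedge dt\wedge ds.\]
The forms $dd^cu^\epsilon$ are bounded uniformly in $\epsilon$. As $\epsilon\to0$, the $u^\epsilon$ converge in $C^1$, up to the boundary, to the geodesic from $\varphi_0$ to $\varphi_1$.

\medskip\noindent\textbf{Fact II} (see \cite{Ch,DR}). The geodesic $u_t$, $t\in[0,R]$, from $\varphi_0$ to $\varphi_1$ has the following properties.
\begin{enumerate}
\item It is convex in $t$, and it is the largest subgeodesic with boundary values at most $\varphi_0,\varphi_1$. In particular, changing $\varphi_0$ by at most $\epsilon$ changes $u_t$ by at most $\epsilon$.
\item $E(u_t)$ is affine in $t$, with slope $\int\dot u_0\,d\nu_{\varphi_0}$.
\item If $\gamma_t$ is the flow of $-IX_\zeta$ with $\zeta\in\ft$, then $\gamma_t\cdot u_t$ is again a geodesic, and $\gamma_t\cdot0=t\mu^\zeta+O(t^2)$.
\item If $\varphi_0=0$, then $\sup_Mu_t=(t/R)\sup_M\varphi_1$.
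\end{enumerate}
Item (4) follows from (1), which gives
\[\varphi_1-(1-t/R)\sup_M\varphi_1\le u_t\le(t/R)\varphi_1.\]

\medskip\noindent\textbf{Fact III} (\cite{BB}; see \cite{La2} for the relative energy). The functional $\cM$ extends to the points of such a geodesic and is convex along it. Moreover
\[\cM(\varphi_1)-\cM(\varphi_0)\ge-R\int_M\dot u_0\,(S_{\varphi_0}-\ell_{\varphi_0})\,d\nu_{\varphi_0}.\]

\medskip\noindent\textbf{Fact IV} (\cite[Thm.~2.17]{BBEGZ}, see also \cite{DR}). Let $u^k$ be points on such geodesics. Suppose $E(u^k)=0$, and $\sup_Mu^k$ and $\cM(u^k)$ are bounded above. Then a subsequence converges in $L^1$ to an $\omega$-psh function $u$ of finite energy with $E(u)=0$. Indeed, the terms of $\cM$ other than the entropy are bounded under these assumptions, and sets of bounded entropy are compact in the strong topology.

\medskip\noindent\textbf{Fact V} (\cite{CC,He}; in this form \cite{DJL,HL}). If $\T$ is maximal and $\cM$ is coercive on $\cH$, then $\cH$ contains the potential of an extremal K\"ahler metric.

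\end{document}
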